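\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent{\em Proof:\ }}
\newcommand{\prfe}{\hspace*{\fill}$\bullet$\medskip}

\begin{document}

\title{Static solutions with prescribed actions for the Vlasov-Poisson and Vlasov-Einstein systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the static, spherically symmetric solutions of the gravitational Vlasov-Poisson system with finite mass and energy correspond one-to-one to the distributions of radial action and angular momentum which satisfy an explicit integrability condition. No monotonicity, smallness, or smoothness is assumed. We also remove the monotonicity assumption from Antonov's inequality, so that a spherically symmetric growing mode must oscillate. For the Vlasov-Einstein system, a smooth distribution of actions with compact support away from zero angular momentum is realized by a unique weakly relativistic shell if the particle number is small, and by no solution if it is large.
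\end{abstract}

\section{Introduction}

A galaxy in which close encounters of stars play no role is modelled by a density $f\ge0$ on phase space, transported by the gravitational field which it generates. Newtonian gravity leads to the Vlasov-Poisson system and general relativity to the Vlasov-Einstein system. This paper is about the set of all their static, spherically symmetric solutions. With the physical constants normalized to one, the first system reads
\begin{gather}
v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0,\label{nv}\\
U'(r)=\frac{m(r)}{r^2},\qquad \lim_{r\to\infty}U(r)=0,\label{nf}\\
m(r)=4\pi\int_0^r s^2\rho(s)\,ds,\qquad \rho=\int f\,dv.\label{nrho}
\end{gather}
Here $x,v\in\mathbb R^3$, $r=|x|$, and $f$ is invariant under simultaneous rotations of $x$ and $v$. We write $w=x\cdot v/r$ and $L=|x\times v|^2$. For the metric $-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with a regular center and an asymptotically flat end, the second system reads
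\begin{gather}
\frac{v}{\sqrt{1+v^2}}\cdot\nabla_xf-\sqrt{1+v^2}\,\mu'\,\frac xr\cdot\nabla_vf=0,\label{rv}\\
e^{-2\lambda}=1-\frac{2m}{r},\qquad \mu'=e^{2\lambda}\Big(\frac m{r^2}+4\pi rp\Big),\qquad\lim_{r\to\infty}\mu(r)=0,\label{rf}\\
\rho=\int\sqrt{1+v^2}\,f\,dv,\qquad p=\int\frac{w^2}{\sqrt{1+v^2}}\,f\,dv,\label{rrho}
\end{gather}
where $m$ is obtained from $\rho$ as before.

The quantity $L$ and the particle energy, $E=\frac12v^2+U$ or $E=e^\mu\sqrt{1+v^2}$ respectively, are constant along characteristics. Hence
\begin{equation}\label{ansatz}
f=\Phi(E,L)
\end{equation}
solves the Vlasov equation. By Jeans' theorem all spherically symmetric steady states of the Vlasov-Poisson system are of this form \cite{BFH}; the relativistic analogue fails \cite{Sch}. With a polytropic $\Phi$ which vanishes for small $L$, Rein \cite{R2} obtained shells with a vacuum at the center, and he closed his paper by asking for a complete parametrization of these solutions by their radii and their mass. Our purpose is to find a complete parametrization of {\em all} steady states, for which three numbers can of course not suffice.

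The function $\Phi$ is a poor parameter, because $E$ involves the unknown potential and $\Phi$ does not even determine the mass in an explicit way. We replace $E$ by the radial action $J$, which is $1/2\pi$ times the area enclosed by the orbit in the $(r,w)$ plane, and write
\[
f=F(J,L).
\]
We call $F$ the {\em action distribution} of the steady state. It is the quantity which is expected to be preserved when a spherical system is changed slowly. Theorem~\ref{t1} says that $f\mapsto F$ is a bijection from the Newtonian steady states of finite mass and energy onto an explicit set of functions. This set contains every bounded, integrable $F\ge0$ other than zero. In particular, no branch of steady states can fold or bifurcate over the space of action distributions.

The infinitesimal version of this fact has a consequence for the dynamics. The classical proofs of stability under spherically symmetric perturbations need $\partial_E\Phi\le0$. Theorem~\ref{t2} shows that the inequality on which they rest is true for every $\Phi\ge0$ of modest regularity. It no longer implies stability, but it excludes real positive eigenvalues. Theorem~\ref{t3} uses both results to treat relativistic shells with an arbitrary smooth action distribution.

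The idea of the proofs is the following. Steady states with action distribution $F$ are critical points of a functional $\cE$ of the potential. This functional is not known to be convex in $U$, and the steady state does not in general minimize the energy among its rearrangements. We compare the orbits with equal actions in two different potentials by the monotone map which preserves the enclosed area. In the variable $1/r$ the difference of their energies is a sum of squares plus a term controlled by the Legendre transform of the potential. The latter, summed over all stars, cancels the difference of the field energies. Thus every critical point of $\cE$ is its unique minimizer. Since the comparison is made one orbit at a time, only the sign of $F$ matters, and not that of its derivative.

We end this introduction with some remarks on earlier work. Steady states with a prescribed ansatz (\ref{ansatz}) are constructed in \cite{BFH,RR,R1,R2}. Models with a prescribed function of the actions are widely used in astrophysics, for the slow growth of a central mass \cite{Y} and as models of galaxies \cite{B,PBNC,WE}. There the potential is computed by iteration, and we know of no earlier existence or uniqueness theorem for general $F$. For the two-dimensional Euler equations a local correspondence between steady states and coadjoint orbits is proved in \cite{CS} under a nondegeneracy assumption; see \cite{I} for local uniqueness near certain stable solutions of the Vlasov-Poisson system. For $F$ decreasing in $J$ our functional is essentially the one of Lemou, M\'ehats, and Rapha\"el \cite{LMR}, who prove that the steady state is a local minimizer and deduce nonlinear stability. Matching two sets by a monotone map is an old device in proofs of Brunn-Minkowski inequalities \cite{HM}. The convexity found here is akin to displacement convexity \cite{Mc} and to the Brunn-Minkowski inequality for symplectic capacities \cite{AO}.

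For $\partial_E\Phi\le0$, Theorem~\ref{t2} goes back to \cite{A,DBF}, and our computation uses a substitution from the proof in \cite{KS}. Radial instabilities of non-monotone models have been observed numerically \cite{H,BGH}. Guo and Lin \cite{GL} showed that a negative direction of a certain operator $A_0$ produces a purely growing mode. Theorem~\ref{t2} says that such a direction is never spherically symmetric. Unstable non-monotone models based on this criterion were proposed in \cite{WGLZ}. We have not re-examined those examples, but no example which satisfies the hypotheses of Theorem~\ref{t2} can rest on a spherically symmetric negative direction.

\section{The nonrelativistic case}\label{s2}

In this section we fix $M>0$. Let $\cU$ be the set of potentials
\[
U(r)=-\int_r^\infty\frac{m(s)}{s^2}\,ds,
\]
where $m:\,]0,\infty[\,\to[0,M]$ is nondecreasing and right continuous, and
\[
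0<W(U):=\frac12\int_0^\infty\frac{m^2}{r^2}\,dr=\frac1{8\pi}\int|\nabla U|^2dx<\infty .
\]
Since $dU/d(1/r)=-m$, each $U\in\cU$ is a convex function of $1/r$. For $L>0$ the effective potential $V=U+L/(2r^2)$ is therefore strictly convex in $1/r$. It tends to $\infty$ as $r\to0$, and it is negative and of order $1/r$ for large $r$. Hence for $\min V<E<0$ the set $\{V<E\}$ is an interval $]r_-,r_+[$, and $E-V$ vanishes exactly to first order at its end points. We put
\[
w(r)=\sqrt{2(E-V(r))_+},\qquad J=\frac1\pi\int_0^\infty w\,dr,\qquad T=2\int_{r_-}^{r_+}\frac{dr}{w},
\]
and we denote the time average along the orbit by
\[
\av{g}=\frac2T\int_{r_-}^{r_+}g(r)\,\frac{dr}{w(r)}.
\]
Then $\partial_EJ=T/2\pi$, and $J$ increases from $0$ to $\infty$ as $E$ increases from $\min V$ to $0$. For $E\ge0$ we have $J=\infty$. We write $E(J,L;U)$ for the inverse function. It increases with $J$, with $L$, and with $U$.

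For a measurable $F\ge0$ on $]0,\infty[^2$ let $dF=8\pi^3F(J,L)\,dJ\,dL$, and set $F(\infty,L)=0$. On spherically symmetric functions $dx\,dv=4\pi^2dr\,dw\,dL$. For any $U\in\cU$ the function $f=F(J,L)$ thus satisfies
\begin{equation}\label{mass}
\iint g(r)f\,dx\,dv=\int\av g\,dF .
\end{equation}

By a {\em steady state} of mass $M$ we mean a function $f\ge0$ of the form (\ref{ansatz}) with total mass $M$, where $U$ is given by (\ref{nf}), (\ref{nrho}) and $W(U)<\infty$. Finiteness of the mass forces $\Phi=0$ for almost all $E\ge0$. So every steady state has an action distribution $F(J,L)=\Phi(E(J,L;U),L)$ with $\int dF=M$. Functions which agree almost everywhere are identified.

Given $F$, let $a=J+\sqrt L$, let $n(a)$ be the $dF$-measure of the set where $J+\sqrt L\le a$, and define
\[
I(F)=\int\frac{n(a)^2}{a^2}\,dF,\qquad \cE(U)=\int E(J,L;U)\,dF+W(U).
\]
If $F$ is bounded, then $n(a)\le\min(Ca^3,M)$ and $I(F)<\infty$. If $U$ is the potential of a steady state with action distribution $F$, then $\cE(U)$ is its total energy. The main result of this paper is the following.

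\begin{thm}\label{t1}
Let $F\ge0$ with $\int dF=M$. A steady state with action distribution $F$ exists if and only if $I(F)<\infty$. In that case it is unique, its potential is the unique minimizer of $\cE$ on $\cU$, and
\[
-\frac12I(F)\le\min\cE\le-\frac1{128\pi^2}I(F).
\]
If $F$ vanishes for $L<L_0$, then $\rho$ vanishes for $r<L_0/(2M)$. If $F$ has bounded support, then so has $\rho$.
\end{thm}

We first collect some elementary facts.

\begin{lemma}\label{l1}
For $U\in\cU$ and $n>0$ let $e(n)=\inf_{r>0}\,(U(r)+n/r)$.
\begin{enumerate}
\item[(a)] We have $e\le0$, $e(n)=0$ for $n\ge M$, and $\int_0^Me(n)\,dn=-W(U)$. If $m(r)>0$, then $e(m(r))=U(r)+m(r)/r$.
\item[(b)] For all $n,R>0$,
\[
e(n)-\frac{n^2}{2a^2}\le E(J,L;U)\le U(R)+\frac{2\pi^2a^2}{R^2}.
\]
\item[(c)] Let $\psi$ be bounded and continuous with $U+\theta\psi\in\cU$ for small $\theta\ge0$. Then $\theta\mapsto E(J,L;U+\theta\psi)$ has Lipschitz constant at most $\|\psi\|_\infty$ and right derivative $\av\psi$ at $\theta=0$.
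\end{enumerate}
\end{lemma}

\prf We have $U(r)+n/r=\int_r^\infty(n-m)s^{-2}ds$. Since $m$ is monotone,
\begin{equation}\label{eform}
e(n)=-\int_0^\infty(m(s)-n)_+\frac{ds}{s^2},
\end{equation}
and the infimum is attained at any $r$ with $m(r)=n$. Integration in $n$ gives (a).

The first inequality in (b) follows from $U\ge e(n)-n/r$, since the energy in the Kepler potential $-n/r$ is $-n^2/(2a^2)$. An orbit with energy $U(R)+(2L+2\pi^2J^2)/R^2$ has $w\ge2\pi J/R$ on $[R/2,R]$. Its action is therefore at least $J$, which gives the second inequality.

The Lipschitz bound in (c) follows from monotonicity in $U$. For $\alpha\in\mathbb R$ consider the orbit with energy $E+\theta\alpha$ in the potential $U+\theta\psi$. On $]r_-,r_+[$ the quotient $\theta^{-1}\big((w^2+2\theta(\alpha-\psi))_+^{1/2}-w\big)$ converges to $(\alpha-\psi)/w$ and is bounded by $C/w$. Outside this interval the radial velocity is $O(\theta^{1/2})$, and it vanishes off a set of length $O(\theta)$. So the action of this orbit is $J+\theta\,T(\alpha-\av\psi)/2\pi+o(\theta)$. Taking $\alpha$ slightly above and slightly below $\av\psi$ proves (c).
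\prfe

The next lemma contains the comparison of two potentials $U_0,U_1\in\cU$. We fix $(J,L)$ and mark the quantities which belong to the two orbits by the indices $0$ and $1$. The orbits enclose the same area, so the equation
\[
\int_0^{r}w_0(s)\,ds=\int_0^{y(r)}w_1(s)\,ds
\]
defines an increasing $C^1$ diffeomorphism $y$ between their open radial ranges, with $y'=w_0(r)/w_1(y)$. Both $w_0$ and $w_1$ are comparable to the square root of the distance from the nearest end point. Hence $y'$ and $1/y'$ are bounded.

\begin{lemma}\label{l2}
Let $q=w_1(y)/w_0(r)$ and $z=r/y$. Then
\[
E_1-E_0=\Big\langle U_1(y)+\frac{m_0(r)}{y}-U_0(r)-\frac{m_0(r)}{r}\Big\rangle_0+\av{S}_0,
\]
where
\[
S=\frac{w_0^2}{2}(q-1)^2+\frac{w_0^2}{q}(q-z)^2+\frac L2\Big(\frac1y-\frac1r\Big)^2\ge0 .
\]
\end{lemma}

\prf Let $\zeta=r^2(1/y-1/r)$. Since $y'=1/q$, we have $\zeta'=2z-z^2/q-1$, and therefore
\[
\frac{q^2-1}{2}=\zeta'+\frac12(q-1)^2+\frac1q(q-z)^2 .
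\]
Moreover,
\[
\frac L{2y^2}-\frac L{2r^2}=\frac{L\zeta}{r^3}+\frac L2\Big(\frac1y-\frac1r\Big)^2 .
\]
Evaluating $E_1$ at $y$ and $E_0$ at $r$ we obtain, for every $r$ on the first orbit,
\[
E_1-E_0=U_1(y)-U_0(r)+w_0^2\zeta'+\frac{L\zeta}{r^3}+S .
\]
We average this identity. The function $\zeta$ is Lipschitz, $w_0$ vanishes at the end points, and $w_0w_0'=L/r^3-m_0/r^2$. An integration by parts gives
\[
\av{w_0^2\zeta'}_0=\frac2{T_0}\int w_0\zeta'\,dr=\Big\langle\Big(\frac{m_0}{r^2}-\frac L{r^3}\Big)\zeta\Big\rangle_0 .
\]
Since $\zeta/r^2=1/y-1/r$, this is the assertion.
\prfe

\noindent{\em Proof of Theorem~\ref{t1}:} We proceed in five steps.

\smallskip
{\em Step 1: Minimality and uniqueness.} Let $U_0$ be the potential of a steady state with action distribution $F$, and let $U_1\in\cU$. The value $\cE(U_0)$ is finite, since $0>\int E_0\,dF\ge\int U_0\,dm_0=-2W(U_0)$. By Lemma~\ref{l2}, the definition of $e_1$, and Lemma~\ref{l1}(a),
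\[
E_1-E_0\ge\big\langle e_1(m_0(r))-e_0(m_0(r))\big\rangle_0+\av S_0
\]
for $dF$-almost all orbits. We integrate with respect to $dF$ and use (\ref{mass}). The function $m_0$ is continuous, so it maps the mass distribution to Lebesgue measure on $[0,M]$. Hence
\[
\int\av{e_i(m_0(r))}_0\,dF=\int_0^Me_i(n)\,dn=-W(U_i),\qquad i=0,1,
\]
and
\begin{equation}\label{key}
\cE(U_1)\ge\cE(U_0)+\int\av S_0\,dF .
\end{equation}
Thus $U_0$ minimizes $\cE$. If $U_1$ also belongs to a steady state with action distribution $F$, then it too is a minimizer, and $S=0$ on almost every orbit. This means that $y=r$ and $w_1=w_0$, so the two time averages coincide. By (\ref{mass}) the spatial densities coincide, and therefore so do the potentials and the steady states.

\smallskip
{\em Step 2: Necessity of $I(F)<\infty$.} The function $n(a)$ is continuous and maps $dF$ to Lebesgue measure on $[0,M]$. For $k>0$ let
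\[
s(a)=\min\Big(\frac{n(a)}{16\pi^2a^2},\,k\Big),
\]
and let $U\in\cU$ be the potential obtained by placing the stars with $J+\sqrt L=a$ at the radius $1/s(a)$. Then
\[
W(U)=\frac12\iint\min(s(a),s(\tilde a))\,dF\,d\tilde F,\qquad\int U(1/s(a))\,dF=-2W(U).
\]
If $\tilde a\le a$ and $n(\tilde a)\ge n(a)/2$, then $s(\tilde a)\ge s(a)/2$. The stars with these values of $\tilde a$ have mass $n(a)/2$, so $W(U)\ge\frac14\int ns\,dF$. Lemma~\ref{l1}(b) with $R=1/s(a)$ gives
\[
\cE(U)\le2\pi^2\int a^2s^2\,dF-W(U)\le-\frac18\int ns\,dF .
\]
Letting $k\to\infty$ we find $\inf\cE\le-I(F)/(128\pi^2)$, whether or not $I(F)$ is finite. If a steady state exists, then $\inf\cE$ is finite by Step~1, and so is $I(F)$.

\smallskip
{\em Step 3: Existence of a minimizer.} Assume $I(F)<\infty$. Lemma~\ref{l1}(b) with $n=n(a)$ and part (a) give $\cE\ge-I(F)/2$. With $n=2n(a)$ they give
\begin{equation}\label{split}
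\cE(U)=\int\big(E(J,L;U)-e(2n(a))\big)\,dF+\frac12W(U),
\end{equation}
where the integrand is at least $-2n(a)^2/a^2$. Hence $W$ is bounded along a minimizing sequence $U_j$. By Helly's theorem we may assume that $m_j\to m$ almost everywhere, with $m$ nondecreasing and right continuous. Then $U_j\to U$ uniformly on every interval $[\delta,\infty[$, $\delta>0$. If $U=0$ we put $E(J,L;U)=0$.

Let $E'<E(J,L;U)$. At the energy $E'$ all integrands in the definition of the action are supported in $[L/(2M),M/|E'|]$. So the action for $U_j$ converges to the action for $U$, which is less than $J$. This shows that $\liminf E(J,L;U_j)\ge E(J,L;U)$. By (\ref{eform}) and Fatou's lemma, $-e(n)$ and $W$ are lower semicontinuous along the sequence as well. Fatou's lemma applied to (\ref{split}) now yields $\cE(U)\le\inf\cE$. The infimum is negative by Step~2, so $U\ne0$, and $U\in\cU$ is a minimizer.

\smallskip
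{\em Step 4: Every minimizer is self-consistent.} Let $U$ be a minimizer, and let $\tilde m(r)$ be the mass of $f=F(J,L)$ inside the radius $r$, with $J$ computed in the potential $U$. The function $\tilde m$ is continuous and increases from $0$ to $M$. For $\delta>0$ let $m^\sharp=m$ on $]0,\delta[$ and $m^\sharp=\max(\tilde m,m(\delta))$ on $[\delta,\infty[$. The corresponding potential $U^\sharp$ lies in the convex set $\cU$, and $\psi=U^\sharp-U$ is bounded. By Lemma~\ref{l1}(c), dominated convergence, and (\ref{mass}),
\begin{align*}
0\le\frac d{d\theta}\Big|_{\theta=0+}\cE(U+\theta\psi)&=\int\psi\,d\tilde m+\int_0^\infty m\,(m^\sharp-m)\frac{dr}{r^2}\\
&=\int_\delta^\infty(m-\tilde m)(m^\sharp-m)\frac{dr}{r^2}.
\end{align*}
Where $\tilde m>m$ we have $m^\sharp=\tilde m$, and the last integrand is negative. Where $\tilde m<m$ we have $m^\sharp\le m$, and the integrand is negative unless $m(r)=m(\delta)$. Hence for almost all $r>\delta$ we have $\tilde m\le m$, and either $\tilde m=m$ or $m=m(\delta)$. Since $W(U)<\infty$, $m(\delta)\to0$ as $\delta\to0$. We conclude that $\tilde m=m$, so $f$ is a steady state. By Step~1 the minimizer is unique.

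\smallskip
{\em Step 5: The support.} On a bound orbit $L/(2r^2)<-U(r)\le M/r$, that is, $r>L/(2M)$. If $J\le J_1$ and $L\le L_1$, then $U(r)\le E(J_1,L_1;U)<0$ on the orbit, and this bounds $r$ from above.
\prfe

\section{Growing modes in the nonrelativistic case}\label{s3}

In this section we fix a steady state $f=\Phi(E,L)$ with compact support and bounded density $\rho$. We assume that for almost every $L$ the function $\Phi(\cdot,L)$ is absolutely continuous on $[\min V,0]$, and that $\partial_E\Phi$ is integrable over phase space. Its sign is arbitrary. With $D=v\cdot\nabla_x-\nabla_xU\cdot\nabla_v$, a spherically symmetric solution $e^{\sigma t}g$ of the linearized time dependent system satisfies
\begin{equation}\label{mode}
(\sigma+D)g=\partial_E\Phi\,D\phi,\qquad\Delta\phi=4\pi\int g\,dv,\qquad\lim_{r\to\infty}\phi=0 .
\end{equation}

Let $\phi$ be a real, radial, bounded $C^1$ function with $\nabla\phi\in L^2$. On an orbit with $r(0)=r_-$ we expand $\phi(r(t))=\sum\phi_ke^{i\omega_kt}$, where $\omega_k=2\pi k/T$. For $\sigma\ge0$ we define
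\begin{gather*}
B_\sigma(E,L)=T\sum_{k\ne0}\frac{\omega_k^2}{\sigma^2+\omega_k^2}\,|\phi_k|^2,\\
Q_\sigma(\phi)=\frac1{4\pi}\int|\nabla\phi|^2dx+4\pi^2\iint\partial_E\Phi\,B_\sigma\,dE\,dL .
\end{gather*}
The last integral converges absolutely, because $B_\sigma\le T\|\phi\|_\infty^2$. For $\sigma=0$,
\begin{equation}\label{q0}
Q_0(\phi)=\frac1{4\pi}\int|\nabla\phi|^2dx+\iint\partial_E\Phi\,(\phi-\av\phi)^2\,dx\,dv,
\end{equation}
and $4\pi Q_0$ is the quadratic form of the operator $A_0$ of \cite{GL} on radial functions.

\begin{thm}\label{t2}
For every $\sigma\ge0$ and every such $\phi$,
\[
Q_\sigma(\phi)\ge\frac1{4\pi}\int\frac{\sigma^2+m/r^3}{\sigma^2+m/r^3+4\pi\rho}\,|\nabla\phi|^2\,dx,
\]
where the quotient is read as $1$ where $\rho=0$ and is positive almost everywhere. For real $\sigma>0$, (\ref{mode}) has no nonzero spherically symmetric solution $g\in L^1$ with bounded spatial density.
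\end{thm}

\prf We fix $L$ and write $B(E)=B_\sigma(E,L)$. The function $\phi(r(t))$ is even in $t$. By Parseval's identity,
\[
B(E)=\max_u\int_0^T\Big(2u\,\frac{d\phi}{dt}-\sigma^2u^2-\dot u^2\Big)dt,
\]
the maximum being taken over odd, $T$-periodic $H^1$ functions $u$. Those which vanish near the two turning points are dense. So are therefore the functions $u=\dot r\,\eta(r)$ with $\eta\in C_c^\infty(]0,\infty[)$. For such a function the integral equals
\[
2\int_{r_-}^{r_+}w\Big(2\phi'\eta-\sigma^2\eta^2-\big((w\eta)'\big)^2\Big)dr .
\]
Since $\rho$ is bounded, $V'$ is locally Lipschitz, and $ww'=-V'$ gives
\begin{align*}
w\big((w\eta)'\big)^2&=w^3\eta'^2+wV''\eta^2-(wV'\eta^2)',\\
w^3\eta'^2&=w^3r^2\big((\eta/r)'\big)^2+\frac{3V'}{r}\,w\eta^2+(w^3\eta^2/r)'.
\end{align*}
The total derivatives integrate to zero. The combination
\[
\kappa^2:=V''+\frac{3V'}r=U''+\frac{3U'}r=4\pi\rho+\frac m{r^3}
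\]
does not depend on $L$. We have shown that
\begin{equation}\label{var}
B(E)=\sup_\eta\;2\int_0^\infty\Big[w\,\big(2\phi'\eta-(\sigma^2+\kappa^2)\eta^2\big)-w^3r^2\big((\eta/r)'\big)^2\Big]dr .
\end{equation}
With $B(\min V)=0$ this also holds at the lowest energy.

In (\ref{var}) the energy enters only through $w$, which increases with $E$. The factor of $w^3$ is nonpositive. The factor of $w$ is at most
\[
G(r):=\frac{\phi'(r)^2}{\sigma^2+\kappa^2}\in[0,\infty],
\]
where $0/0=0$. If $E_1<E_2$ and $w_1\le w_2$ are the corresponding radial velocities, it follows that
\begin{equation}\label{mono}
B(E_2)-B(E_1)\le2\int_0^\infty(w_2-w_1)\,G\,dr=\int_{E_1}^{E_2}T\av G\,dE .
\end{equation}

For almost every $\tau>0$ the set $\{E:\Phi(E,L)>\tau\}$ consists of finitely many intervals, with end points $E_1<E_2$, say. The area formula for absolutely continuous functions, $B(\min V)=0$, and (\ref{mono}) give
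\[
-\int\partial_E\Phi\,B\,dE=\int_0^\infty\sum\big(B(E_2)-B(E_1)\big)\,d\tau\le\int\Phi\,T\av G\,dE .
\]
We integrate in $L$ and obtain
\[
-4\pi^2\iint\partial_E\Phi\,B_\sigma\,dE\,dL\le\int\rho\,G\,dx=\int_{\{\rho>0\}}\frac{\rho\,|\nabla\phi|^2}{\sigma^2+m/r^3+4\pi\rho}\,dx .
\]
This is the asserted inequality. The quotient in it is positive because $m>0$ almost everywhere on $\{\rho>0\}$.

Now let $g$ solve (\ref{mode}) with $\sigma>0$. We may assume that $g$ is real. Its potential $\phi$ belongs to the class considered above. On unbound orbits $g$ is a multiple of $e^{-\sigma t}$, hence zero by integrability. On almost every bound orbit its Fourier coefficients are $\partial_E\Phi\,i\omega_k\phi_k/(\sigma+i\omega_k)$, so that $\int_0^T\phi\,g\,dt=\partial_E\Phi\,B_\sigma$. Therefore
\[
-\frac1{4\pi}\int|\nabla\phi|^2dx=\iint\phi\,g\,dx\,dv=4\pi^2\iint\partial_E\Phi\,B_\sigma\,dE\,dL,
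\]
that is, $Q_\sigma(\phi)=0$. Hence $\phi=0$, and then $g=0$.
\prfe

\section{The relativistic case}\label{s4}

In this section we fix a nonzero function
\[
0\le F\in C^1([0,\infty[^2),\qquad\operatorname{supp}F\subset[0,J_1]\times[L_0,L_1],\quad L_0>0,
\]
and put $M=\int dF$. Let $U_0$, $m_0$, $\rho_0$ belong to the Newtonian shell which Theorem~\ref{t1} assigns to $F$, and let $p_0=\int w^2F(J,L)\,dv$ be its radial pressure. The relativistic radial action is
\[
J(E,L)=\frac1\pi\int_0^\infty e^{\lambda}\Big(E^2e^{-2\mu}-1-\frac L{r^2}\Big)_+^{1/2}dr .
\]
For $\nu>0$, a {\em solution with action distribution $\nu F$} is a solution of (\ref{rv})--(\ref{rrho}) with $\lambda,\mu\in C^1([0,\infty[)$, finite positive ADM mass, and $f=\nu F(J,L)$.

\begin{thm}\label{t3}
\begin{enumerate}
\item[(a)] For every $P>0$ there is $\nu_0>0$ such that for $0<\nu<\nu_0$ there exists exactly one solution with action distribution $\nu F$ and $|v|\le P$ on the support of $f$. Its matter lies in a shell $b_1/\nu\le r\le b_2/\nu$, with $0<b_1<b_2$ independent of $\nu$, and $\nu^{-2}\mu(\cdot/\nu)\to U_0$ uniformly as $\nu\to0$.
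\item[(b)] For sufficiently large $\nu$ there is no solution with action distribution $\nu F$.
\end{enumerate}
\end{thm}

We begin by rescaling. Let $\eps=\nu^2$, replace $x$ by $x/\nu$ and $v$ by $\nu v$, and write $\mu=\eps U$. This leaves $J$, $L$, and $dx\,dv$ unchanged. With $\gamma=\sqrt{1+\eps v^2}$ the system becomes
\begin{gather}
e^{-2\lambda}=1-\frac{2\eps m}r,\qquad U'=e^{2\lambda}\Big(\frac m{r^2}+4\pi\eps rp\Big),\qquad U(\infty)=0,\label{sf}\\
\rho=\int\gamma\,F(J,L)\,dv,\qquad p=\int\frac{w^2}\gamma\,F(J,L)\,dv,\label{smom}
\end{gather}
where $m$ is given by (\ref{nrho}) and
\begin{gather*}
J=\frac1\pi\int_0^\infty e^{\lambda(s)}Z(s)_+^{1/2}ds,\qquad Z(s)=\frac{e^{2\eps(h-U(s))}-1}{\eps}-\frac L{s^2},\\
h=U(r)+\frac{\ln(1+\eps v^2)}{2\eps}.
\end{gather*}
Thus $E=e^{\eps h}$. These formulas extend smoothly to $\eps=0$, where they give the Newtonian problem.

For a solution, $U'\ge m/r^2$. Hence $J$ is continuous and nondecreasing in $h$, tends to $\infty$ as $h\to0$, and is infinite for $h\ge0$. In particular $f$ is continuous and compactly supported, with $h<0$ on its support. For fixed $L$ the region below a given energy has measure $2\pi J$ with respect to $e^\lambda dr\,dw$. So the rescaled particle number is
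\begin{equation}\label{number}
\iint e^\lambda F(J,L)\,dx\,dv=M .
\end{equation}

We use two known facts. First, for any $U\in C^1$ the moments of a continuous, compactly supported function of $(h,L)$ satisfy the Tolman-Oppenheimer-Volkov equation
\begin{equation}\label{tov}
p'=-U'(\rho+\eps p)+\frac2r\,(p_T-p),\qquad p_T=\int\frac{L}{2r^2\gamma}\,F(J,L)\,dv .
\end{equation}
It follows by writing $p$ as an integral in $E$ and $L$ and differentiating in $r$. Second, Andr\'easson \cite{An} proved that $2m/r\le8/9$ for every static, spherically symmetric solution of the Einstein equations with a regular center, $\rho,p\ge0$, and $p+2p_T\le\rho$, in the unscaled variables. Vlasov matter satisfies these conditions, so every solution has
\begin{equation}\label{buch}
1\le e^\lambda\le3 .
\end{equation}

\begin{lemma}\label{l3}
There is a constant $C$, depending only on $F$, such that $\eps\le C$ for every solution of (\ref{sf}), (\ref{smom}) with positive mass, and $r\le C$ on the support of $f$. If in addition $\eps v^2\le P^2$ on the support, then $r\ge1/C_P$ and $|v|\le C_P$ there, where $C_P$ depends only on $F$ and $P$.
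\end{lemma}

\prf Let $(r,w,L)$ be a point of the support. For $r/2\le s\le3r/4$ we have
\[
Z(s)\ge v^2+2\big(U(r)-U(s)\big)-\frac L{s^2}\ge w^2+2\big(U(r)-U(3r/4)\big)-\frac{4L_1}{r^2}.
\]
Since $J\le J_1$, this implies
\begin{equation}\label{local}
w^2+2\big(U(r)-U(3r/4)\big)\le\frac C{r^2}.
\end{equation}
Let $r_1$ be a radius which encloses half of the particle number (\ref{number}). By (\ref{buch}), $m(r_1)\ge M/6$. For $r>r_1$ we therefore have
\[
U(r)-U(3r/4)\ge\frac M{6r^2}\min(r-r_1,r/4),
\]
and (\ref{local}) shows that $r\le r_1+C$ on the support. It also shows that $|w|\le C/r$. Counting the particles outside $r_1$ we find
\[
\frac M2\le12\pi^2\|F\|_\infty L_1\int_{r_1}^{r_1+C}\frac{2C}r\,dr\le\frac C{r_1}.
\]
So $r_1$, and with it the outer radius $R$ of the support, is bounded by a constant. Since $m(R)\ge M/3$ and $2\eps m(R)<R$, the same is true of $\eps$.

Now assume $\eps v^2\le P^2$. Then $\eps/r^2\le P^2/L_0$ on the support, and $m\le\sqrt{1+P^2}\,M$. From $|w|\le C/r$ we get $p\le Cr^{-5}$, so $\eps rp\le C_P/r^2$. By (\ref{sf}) and (\ref{buch}), $U'\le C_P/r^2$ and $-U\le C_P/r$. On the support $h<0$ and $\eps/r\le C_P$. Hence
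\[
\frac{L_0}{r^2}\le v^2\le\frac{e^{-2\eps U}-1}{\eps}\le\frac{C_P}r,
\]
which gives the remaining bounds.
\prfe

\noindent{\em Proof of Theorem~\ref{t3}:} Part (b) is contained in Lemma~\ref{l3}. For part (a) we first construct a solution and then show that there is no other.

Choose $E_1<0$ such that the action of the Newtonian orbit $(E_1,L_1)$ in $U_0$ exceeds $J_1$. Choose $b_1,b_2$ such that $]b_1,b_2[$ contains the range of radii allowed by Lemma~\ref{l3} and the set where $U_0+L_0/(2r^2)\le E_1/2$. Let $X$ be the Banach space of pairs $(\rho,p)\in C\times C^1$ on $[0,\infty[$ which vanish outside $]b_1,b_2[$. For $\eps\ge0$ and $(\eps,\rho,p)$ near $(0,\rho_0,p_0)$ we define $\lambda\in C^1$ and $U\in C^2$ by (\ref{sf}). We let $\mathcal T(\eps,\rho,p)$ be the pair of integrals in (\ref{smom}).

By the monotonicity of $J$ in $h$ and $L$, the function $F(J,L)$ then vanishes outside the fixed compact set
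\[
K=\big\{L_0\le L\le L_1,\ \tfrac12v^2+U_0(r)\le\tfrac34E_1\big\}.
\]
For points of $K$ the set $\{Z>0\}$ stays in a compact part of $]b_1,b_2[$. Together with (\ref{tov}) this shows that $\mathcal T$ maps into $X$.

We claim that $\mathcal T$ and its derivative with respect to $(\rho,p)$ are continuous. We have
\[
Z'(s)=\frac2{s^3}\Big(L-s^3U'(s)\,e^{2\eps(h-U(s))}\Big).
\]
At $(0,\rho_0,p_0)$ the bracket equals $L-s\,m_0(s)$. This function has exactly one zero, and its derivative there is at most $-L/s$. So for nearby parameters $Z$ has a single critical point in $[b_1,b_2]$, a nondegenerate maximum with value $Z_*\ge Z(r)=w^2$. We can thus write $Z=Z_*-\xi^2$ with a $C^1$ change of variables $s=s(\xi)$ which depends continuously on $Z\in C^2$. For $w\ne0$,
\[
\int_{Z>0}\frac{g\,ds}{\sqrt Z}=\int_{-\pi/2}^{\pi/2}g(s(\xi))\,s'(\xi)\Big|_{\xi=\sqrt{Z_*}\sin\vartheta}\,d\vartheta .
\]
As a functional of $g\in C^1$ the right hand side is bounded and depends continuously on the parameters, uniformly on $K$. Differentiating the action as in Lemma~\ref{l1}(c) gives
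\[
\delta J=\frac1\pi\int_{Z>0}e^\lambda\Big(\frac{\delta Z}{2\sqrt Z}+\sqrt Z\,\delta\lambda\Big)ds,
\]
and $\delta Z$, $\delta\lambda$ are bounded in $C^1$ by the norm of $(\delta\rho,\delta p)$. So $J$ is continuously differentiable in $(\rho,p)$, uniformly on $K\cap\{w\ne0\}$. The same follows for the three moments $\rho$, $p$, $p_T$ in the supremum norm, and by (\ref{tov}) for $p$ in the $C^1$ norm. This proves the claim.

At $\eps=0$ the map $\mathcal T$ does not depend on $p$. The derivative of its first component at $\rho_0$ is
\[
\mathcal K\,\delta\rho=\int\partial_E\Phi\,(\phi-\av\phi)\,dv,\qquad\Delta\phi=4\pi\,\delta\rho,
\]
where $\Phi(E,L)=F(J(E,L),L)$ and $\partial_E\Phi=\partial_JF\cdot T/2\pi$ is bounded. The operator $\mathcal K$ is compact, because $\delta\rho\mapsto\phi$ is compact into $C([b_1,b_2])$. Suppose that $\delta\rho=\mathcal K\,\delta\rho$. Multiplying by $\phi$ and integrating we obtain $Q_0(\phi)=0$, cf.\ (\ref{q0}). By Theorem~\ref{t2}, $\delta\rho=0$. Hence $1-\mathcal K$ is invertible, and so is the triangular operator $1-\partial_{(\rho,p)}\mathcal T(0,\rho_0,p_0)$.

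By the implicit function theorem, $\mathcal T(\eps,\cdot)$ has for small $\eps$ exactly one fixed point in a fixed neighborhood of $(\rho_0,p_0)$, and this fixed point converges to $(\rho_0,p_0)$ as $\eps\to0$. It is a solution with the asserted support and limit. In the original variables its momenta are $O(\nu)$, hence at most $P$.

It remains to show that for small $\eps$ every solution with $\eps v^2\le P^2$ lies in this neighborhood. Consider a sequence of such solutions with $\eps_j\to0$. By Lemma~\ref{l3} their supports lie in a fixed compact set, with radii in $]b_1,b_2[$, and their moments are uniformly bounded. Along a subsequence $m_j\to m$ uniformly, and $m(\infty)=M$ by (\ref{number}). By (\ref{sf}), $\lambda_j\to0$, $U_j\to U$, and $U_j'\to U'=m/r^2$ uniformly. The actions converge locally uniformly in $(h,L)$ for $h<0$. By monotonicity they exceed $J_1$ for all large $j$ as soon as $h$ exceeds some negative constant. So $F(J_j,L)$ converges uniformly to the Newtonian function $F(J,L)$ in the potential $U$, and the moments converge uniformly.

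The limit is a steady state with action distribution $F$. By Theorem~\ref{t1} its density is $\rho_0$. By (\ref{tov}) the pressures converge to $p_0$ in $C^1$. Every sequence therefore has a subsequence which converges to $(\rho_0,p_0)$ in $X$, and this completes the proof.
\prfe

\noindent{\bf Final remark:} The uniqueness in Theorem~\ref{t1} persists in the presence of a fixed external potential $U_e$ generated by a finite, spherically symmetric mass distribution $m_e$, such as a central point mass, provided the interaction energy is finite. In Lemma~\ref{l2} one obtains the additional term $U_e(y)-U_e(r)+m_e(r)(1/y-1/r)$, which is nonnegative by convexity in $1/r$. An evolution through spherical equilibria which preserves the actions thus has an end state which depends only on the final external field.

Three things are not proved here. Theorem~\ref{t2} does not exclude oscillating growing modes, and it says nothing about perturbations without symmetry. The relativistic result is not a complete parametrization, since it leaves open the number of solutions for intermediate $\nu$ and for large momenta. Finally, we have not addressed the description of the polytropic shells by their two radii and their mass, which is the form in which the question was put in \cite{R2}.

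\end{document}
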